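\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\qq}{\mathcal{Q}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{hyp}[theo]{Hypothesis}
\newtheorem{csq}[theo]{Consequence}
\numberwithin{equation}{section}

\title[Variational solutions need not solve the HJ equation]{Variational solutions of the evolutive Hamilton-Jacobi equation need not solve it almost everywhere}
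\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the question, left open by Roos, of whether the minmax solution of a nonconvex Hamilton-Jacobi equation with a Lipschitz initial condition satisfies the equation almost everywhere. The answer is positive in dimension one and negative in every other dimension: we build a Hamiltonian $H(p)$ with $H(0)\neq0$ and a minmax solution that vanishes on an open set. For a quadratic Hamiltonian in dimension $d\geq4$ and any $\alpha<\frac{d-3}{d+1}$, we build an initial condition of class $\cc^{1,\alpha}$ for which every variational operator violates the equation on a set of positive measure. We also prove that the minmax solution satisfies the equation almost everywhere for $\cc^{1,\alpha}$ initial conditions with $\alpha>\frac{d-1}{d+1}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

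The object of this paper is the Cauchy problem
\begin{equation}\tag{HJ}\label{HJ}
\dd_tu(t,q)+H(t,q,\dd_qu(t,q))=0,\qquad u(0,\cdot)=u_0,
\end{equation}
for a Lipschitz function $u_0$ on $\rr^d$ and a $\cc^2$ Hamiltonian $H$ on $\rr\times T^\star\rr^d$, with no convexity assumption.

Once characteristics cross, a notion of generalized solution has to be chosen. Besides the viscosity solution there is the variational solution of J.-C. Sikorav and M. Chaperon \cite{chaperon}, which picks by a minmax procedure one of the values carried to each point by the characteristics. When $u_0$ is $\cc^2$, it satisfies \eqref{HJ} almost everywhere, and this is the sense in which it is a weak solution. However, the natural domain of the construction is the space of Lipschitz functions. The solution is in general no smoother than this at positive times, and the iteration by which Q. Wei \cite{wei} and V. Roos \cite{roos} recover the viscosity solution uses such functions as initial conditions. Whether the equation still holds almost everywhere for a Lipschitz $u_0$ is left open in \cite{roos}, after Proposition 1.5.

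We answer this question in every dimension, and we determine up to $O(1/d)$ the H\"older regularity of $du_0$ that is needed. We keep throughout the standing assumption of \cite{roos}.

\begin{hyp}\label{esti}
For some constant $C$, the derivatives of $H$ in $(q,p)$ of order $j=0,1,2$ are bounded by $C(1+|p|)^{2-j}$.
\end{hyp}

\subsection{Variational operators}
We write $\lambda=(t,q)$, always with $t>0$, and denote by $(Q^t,P^t)$ the Hamiltonian flow from time $0$ to time $t$. With the trajectory issued from $(y,p)$ we associate
\[
\pi=(t,Q^t),\qquad v=\big(-H(t,Q^t,P^t),P^t\big),\qquad
\aaa=\int_0^t\big(P^\tau\cdot\dd_\tau Q^\tau-H(\tau,Q^\tau,P^\tau)\big)\,d\tau .
\]
These are $\cc^1$ functions of $(t,y,p)$, related by the first variation formula
\begin{equation}\label{firstvar}
d\aaa=v\cdot d\pi-p\cdot dy .
\end{equation}
Set $\Sigma_\lambda=\{(-H(t,q,P),P):P\in\rr^d\}$. A function $u$ solves the equation at a point of differentiability $\lambda$ exactly when $du(\lambda)\in\Sigma_\lambda$. The characteristics that account for the value $u(\lambda)$ form the compact set
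\[
K_\lambda=\big\{(y,p):\ p\in\dd u_0(y),\ \ \pi(t,y,p)=\lambda,\ \ u_0(y)+\aaa(t,y,p)=u(\lambda)\big\},
\]
where $\dd u_0$ is the Clarke differential. The map $v=v(t,\cdot)$ sends $K_\lambda$ into $\Sigma_\lambda$.

A \emph{variational operator} in the sense of \cite[\S1.3]{roos} is a family $(R^t_s)$ of operators on Lipschitz functions. We use the following of its defining properties, where $u(t,q)=R^t_0u_0(q)$: the operator $R^t_0$ is monotone, $u$ is locally Lipschitz, and $K_\lambda$ is never empty when $u_0$ is $\cc^1$. The basic example is the \emph{minmax operator}, recalled in \S\ref{secminmax}, whose solutions we call \emph{minmax solutions}. It is defined by homology with coefficients in a field, which is arbitrary and fixed.

\subsection{Lipschitz initial conditions: the role of the dimension}
Two cases with a positive answer were known. If $H$ is convex or concave in $p$, the minmax solution is the viscosity solution (\cite{jou}, \cite[Theorem 1.11]{roos}). If $u_0$ is semiconcave, it is for short times an infimum of classical solutions \cite{bernard}. Our main result deals with the general case.

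\begin{theo}\label{main}
\begin{enumerate}
\item\label{mainpos} If $d=1$, then for every $H$ satisfying Hypothesis \ref{esti} and every Lipschitz $u_0$, the minmax solution solves \eqref{HJ} almost everywhere.
\item\label{mainneg} If $d\geq2$, there are a Lipschitz Hamiltonian $H(p)$ with bounded second derivative and a Lipschitz $u_0$ such that $H(0)\neq0$ and the minmax solution vanishes identically on a nonempty open subset of $(0,\infty)\times\rr^d$. The Hamiltonian can be chosen of class $\cc^\infty$ if $d\geq3$, and of class $\cc^k$ for any given finite $k$ if $d=2$.
\end{enumerate}
\end{theo}

In the second case the minmax solution is smooth on an open set and satisfies the equation at no point of it.

\subsection{Differentiable initial conditions: the role of the H\"older exponent}
One might hope to avoid this with a nondegenerate Hamiltonian, with a $\cc^1$ initial condition, or with a selector other than the minmax. The next result shows that the three precautions together do not suffice.

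\begin{theo}\label{quad}
Let $d\geq4$, $H(p)=\frac12(p_1^2+\dots+p_{d-1}^2-p_d^2)$ and $0<\alpha<\frac{d-3}{d+1}$. There are a Lipschitz function $u_0$ of class $\cc^{1,\alpha}$ and a compact set $E_0\subset(0,\infty)\times\rr^d$ of positive measure such that, for every variational operator, $u(t,q)=R^t_0u_0(q)$ satisfies
\[
\dd_tu+H(\dd_qu)\geq\frac1{5t^2}\qquad\text{almost everywhere on }E_0 .
\]
\end{theo}

\begin{theo}\label{holder}
Let $H$ satisfy Hypothesis \ref{esti}, and let $u_0$ be Lipschitz and locally $\cc^{1,\alpha}$, with $\alpha\leq1$. If $\alpha>\frac{d-1}{d+1}$, the minmax solution solves \eqref{HJ} almost everywhere. If $\alpha>\frac d{d+1}$, so does the solution given by any variational operator.
\end{theo}

\begin{csq}
Let $\alpha_d$ be the infimum of the exponents $\alpha>0$ such that minmax solutions with $\cc^{1,\alpha}$ initial condition always solve \eqref{HJ} almost everywhere in dimension $d$. Then
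\[
1-\frac4{d+1}\leq\alpha_d\leq1-\frac2{d+1}.
\]
In particular $\alpha=1$ is the only exponent that works in all dimensions.
\end{csq}

Theorem \ref{quad} is also a statement about graph selectors. For a smooth exact Lagrangian submanifold, the differential of a graph selector lies almost everywhere in the submanifold (see \cite{pps} and \cite[Proposition E.1]{roos}). Here the characteristics fill a H\"older Lagrangian submanifold of $T^\star(\rr\times\rr^d)$, of the kind studied over closed manifolds in \cite{ct}. The graph of $u$ lies in its wavefront, and yet $du$ leaves the submanifold on a set of positive measure.

We do not know the exact value of $\alpha_d$ for $d\geq2$, nor whether Theorem \ref{main}-\eqref{mainneg} holds with a $\cc^\infty$ Hamiltonian when $d=2$.

\subsection{Connected families of characteristics}
The closest earlier result for Lipschitz data is the inclusion of $du(\lambda)$ in the convex hull of $v(K_\lambda)$, due to Wei \cite[\S2]{wei}. Related convex hull properties appear for Lipschitz Lagrangians in \cite{bs} and \cite{aos}. Our positive results on the minmax come from the fact that a single connected component of $K_\lambda$ is enough.

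\begin{theo}\label{component}
Let $u$ be the minmax solution with Lipschitz initial condition $u_0$. If $u$ is differentiable at $\lambda$, then $K_\lambda$ has a connected component $\Gamma$ such that $du(\lambda)\in\conv v(\Gamma)$.
\end{theo}

This also indicates how to find counterexamples. For a set of points $\lambda$ of positive measure, a whole continuum of characteristics must reach $\lambda$ with the same value. We build a Cantor family of channels along which the generating family has to be crossed. For each relevant $\lambda$, one channel is exactly flat and the others are tilted. Walls of all sizes separate the channels, so that nothing is gained by passing from one to another, and the minmax is the level of the flat channel. The use of digit expansions to defeat a Sard-type statement goes back to Whitney \cite{whitney}, and Cantor sets with large projections are familiar from the blenders of \cite{bd}.

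\medskip
Section \ref{bounds} gives the upper and lower bounds by which we compute variational solutions. We use them in Section \ref{zero} to prove Theorem \ref{main}-\eqref{mainneg}, and in Section \ref{secquad} to prove Theorem \ref{quad}. Theorem \ref{component} is proved in Section \ref{local}, and Theorems \ref{main}-\eqref{mainpos} and \ref{holder} in Section \ref{ae}. These last two sections depend only on \S\ref{secminmax}. Appendix \ref{appridge} contains a planar construction needed in Section \ref{zero}.

\section{Bounding a variational solution}\label{bounds}

We first recall the minmax operator. We then show that a variational solution is bounded from above by the maximum along one channel, and from below by the value of any continuous choice of a point in each channel. The last paragraph produces such continuous choices.

\subsection{The minmax operator}\label{secminmax}
Let $\qq_m$ be the set of functions on $\rr^m$ that are the sum of a nondegenerate quadratic form $\mathcal Z$ and a Lipschitz function. For $f\in\qq_m$, write $f^a=\{f<a\}$. For large $T$, the homology $H_*(\rr^m,f^{-T})$ is one-dimensional, and the minmax of $f$ is
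\[
\sigma(f)=\inf\big\{a:\ H_*(f^a,f^{-T})\to H_*(\rr^m,f^{-T})\text{ is onto}\big\}.
\]
We use the following properties, see \cite[Proposition 2.7 and Appendix B]{roos}. The minmax is $1$-Lipschitz for the uniform norm. It is unchanged by affine changes of variables, and by adding a nondegenerate quadratic form in new variables. Two $\cc^1$ functions of $\qq_m$ with Lipschitz difference have the same minmax if they agree at all critical points of their convex combinations. By mollification, this gives:
\begin{itemize}
\item[(L)] two functions that differ from $\mathcal Z$ by $L$-Lipschitz functions have the same minmax if they agree on a ball $B(0,R)$, where $R$ depends only on $\mathcal Z$ and $L$.
\end{itemize}

The minmax solution is defined by truncating $H$ for large $|p|$, away from the characteristics issued from $\{|p|\leq\Lip u_0\}$, and applying $\sigma$ to Chaperon's generating family. By \cite[Propositions 2.1--2.3 and Definition 2.18]{roos}, near any $\lambda_0$ we have
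\[
u(\lambda)=\sigma(S_\lambda),\qquad S_\lambda(x)=u_0(y)+G(\lambda,x),\qquad x=(y,\xi)\in\rr^m,
\]
with the following two properties.
\begin{itemize}
\item[(G1)] $G$ is $\cc^1$, and the functions $S_\lambda-\mathcal Z$ are equi-Lipschitz for some fixed $\mathcal Z$.
\item[(G2)] The Clarke critical points of $S_\lambda$ at the level $u(\lambda)$ form a set homeomorphic to $K_\lambda$, and under this identification $\dd_\lambda G=v$.
\end{itemize}
If $H=H(p)$ is Lipschitz, then for $t$ below a threshold depending only on $H$,
\begin{equation}\label{integrable}
u(t,q)=\sigma(f_\lambda),\qquad f_\lambda(y,p)=u_0(y)+p\cdot(q-y)-tH(p).
\end{equation}
Indeed, this is Chaperon's family with a single time step. The truncation of $H$ has no effect, since all critical points satisfy $|p|\leq\Lip u_0$.

\subsection{Upper and lower bounds}

\begin{lem}\label{sandwich}
Let $f\in\qq_m$, let $\Psi:\rr^l\times\rr^k\to\rr^m$ be a homeomorphism, and set $F=f\circ\Psi$. Assume that $F(x_0,s)\to-\infty$ as $|s|\to\infty$. If $\theta:\rr^l\to\rr^k$ is continuous and $F(x,\theta(x))$ is bounded below, then
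\[
\inf_xF(x,\theta(x))\leq\sigma(f)\leq\sup_sF(x_0,s).
\]
\end{lem}

\begin{proof}
Let $c$ be the infimum, and take $T>-c$ large. The map $g(x,s)=s-\theta(x)$ sends $F^c$ into $\rr^k\setminus\{0\}$. A large disc in $\{x_0\}\times\rr^k$ has its boundary in $F^{-T}$, and $g$ sends its class to a generator of $H_k(\rr^k,\rr^k\setminus\{0\})$. The disc therefore generates the homology of $(\rr^l\times\rr^k,F^{-T})$, which gives the upper bound. The map $g_*$ kills every class coming from $F^c$, which gives the lower bound.
\end{proof}

For a quadratic Hamiltonian, the same bounds follow from the axioms alone. Write $y=(x,s)$ and $q=(q',q_d)$ in $\rr^{d-1}\times\rr$.

\begin{lem}\label{axiomatic}
Let $H$ be as in Theorem \ref{quad}, let $R$ be a variational operator, and let $u_0$ be Lipschitz. Set
\[
f=u_0+h_\lambda,\qquad h_\lambda(x,s)=\frac{|q'-x|^2-(q_d-s)^2}{2t}.
\]
For every $x_0$ and every continuous $\theta:\rr^{d-1}\to[-1,1]$,
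\[
\inf_xf(x,\theta(x))\leq R^t_0u_0(q)\leq\sup_sf(x_0,s).
\]
\end{lem}

\begin{proof}
Put $\mu=1/t$, so that $f-\frac\mu2(|x|^2-s^2)$ is $L$-Lipschitz for some $L$. If $F$ is $\cc^1$ and $F-h_\lambda$ is Lipschitz, the variational property says that $R^t_0(F-h_\lambda)(q)$ is a critical value of $F$. By monotonicity, it is enough to find such functions above and below $f$ with a single, suitable critical value. Fix $\eta>0$.

Let $c=\sup_sf(x_0,s)$. For large $\varrho$ we have $f(x_0,s)\leq c-\frac\mu2(|s|-\varrho)_+^2$. With $L'=L+\mu|x_0|$, the function
\[
F=c+L'\sqrt{\eta^2+|x-x_0|^2}+\tfrac\mu2|x-x_0|^2-\tfrac\mu2(|s|-\varrho)_+^2
\]
is then above $f$. Its only critical value is $c+L'\eta$.

Now let $c=\inf_xf(x,\theta(x))$. For large $\varrho$ we have $f(x,s)\geq c+\frac\mu2(|x|-\varrho)^2$ when $|x|\geq\varrho$ and $|s|\leq1$. Approximating $\theta$ on $\{|x|\leq\varrho\}$, we find a smooth compactly supported $\tilde\theta$, with values in $[-1,1]$, such that
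\[
f(x,\tilde\theta(x))\geq c-\eta+\tfrac\mu2(|x|-\varrho)_+^2\quad\text{for all }x.
\]
The function $s\mapsto f(x,s)+\frac\mu2(|s|-1)_+^2$ is Lipschitz with constant $L'=L+\mu$. Hence
\[
F=c-\eta+\tfrac\mu2(|x|-\varrho)_+^2-L'\sqrt{\eta^2+(s-\tilde\theta(x))^2}-\tfrac\mu2(|s|-1)_+^2
\]
is below $f$. The derivative $\dd_sF$ vanishes only for $s=\tilde\theta(x)$, and there $\dd_xF$ vanishes only for $|x|\leq\varrho$. The only critical value is $c-\eta-L'\eta$. We conclude by letting $\eta$ tend to $0$.
\end{proof}

\subsection{Walls and continuous choices}
All our channels are modelled on the arc
\[
\gamma(s)=(s,1-2s^2),\qquad s\in[-1,1].
\]
It satisfies $|\gamma|\leq\sqrt2$, and the triangle with vertices $\gamma(-1),\gamma(0),\gamma(1)$ contains the disc of radius $1/\sqrt5$ about the origin. In the next lemma, $c(x)$ is the tilt of the channel labelled $x$, and $b(x)$ is the height of the wall at $x$.

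\begin{lem}\label{walls}
Let $c:\rr^l\to\rr^2$ and $b:\rr^l\to[0,\infty)$ be continuous, and assume that
\begin{equation}\label{W}
\diam c(P)\leq\tfrac1{100}\max_Pb\qquad\text{for every compact connected set }P\subset\rr^l .
\end{equation}
For each $\delta>0$ there is a continuous $\theta:\rr^l\to[-1,1]$ such that
\[
b(x)+\gamma(\theta(x))\cdot c(x)\geq\tfrac14|c(x)|-\delta\qquad\text{for all }x.
\]
\end{lem}

\begin{proof}
Outside the closed set $F=\{b\leq2|c|-\delta\}$, the inequality holds for any value of $\theta$. The set $F$ lies in the open set $\{b<2|c|\}$. Let $O$ be a component of this open set, and let $c_O$ be the value of $c$ at a chosen point of $O$. For a path $P\subset O$ starting at that point, \eqref{W} gives $\diam c(P)\leq\frac1{50}(|c_O|+\diam c(P))$. Hence $|c-c_O|\leq|c_O|/49$ on $O$.

Choose $s_O\in\{-1,0,1\}$ with $\gamma(s_O)\cdot c_O\geq|c_O|/\sqrt5$. Then $\gamma(s_O)\cdot c\geq\frac25|c_O|\geq\frac14|c|$ on $O$. The function equal to $s_O$ on each $F\cap O$ is locally constant on $F$. Tietze's theorem extends it to a continuous function with values in $[-1,1]$.
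\end{proof}

Condition \eqref{W} will be checked with the following standard property of uniformly disconnected sets.

\begin{lem}\label{disconnected}
Let $\kk\subset\rr^l$ be compact, $0<\rho<1$ and $C_1>0$. Assume that for each $n\geq0$, the set $\kk$ is a union of pieces of diameter at most $C_1\rho^n$, at mutual distance at least $\rho^n/C_1$. Then there is $C$ such that $\diam P\leq C\max_P\dist(\cdot,\kk)$ for every compact connected set $P$.
\end{lem}

\begin{proof}
Let $\delta$ be the maximum. If $2\delta<\rho^n/C_1$, then $P$ stays within $\delta$ of a single piece of generation $n$, so $\diam P\leq C_1\rho^n+2\delta$. We take the largest such $n$, or let $n\to\infty$ if $\delta=0$. If there is no such $n$, we use $\diam P\leq\diam\kk+2\delta$.
\end{proof}

We fix for the next two sections two smooth functions on $\rr$. The function $\varphi\geq0$ vanishes on $[-1,1]$ and equals $|s|$ for $|s|\geq2$. The function $\chi$ has compact support, takes values in $[0,1]$ and equals $1$ on $[-2,2]$.

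\section{Building a solution that vanishes on an open set}\label{zero}

In this section we prove Theorem \ref{main}-\eqref{mainneg}. The channels are labelled by the product of two Cantor sets. The first one is planar and is carried by the initial condition. The second one is carried by the Hamiltonian when $d=2$, and by the third space variable when $d=3$.

\subsection{Two Cantor sets}
Fix $k\geq2$ and an integer $N\geq12^k$, and set $\rho=\frac9{10N}$ and $\one=(1,1)$. Divide the square $\square=[-\frac12,\frac12]^2$ into $N^2$ equal cells. Let $S_i$ be the homothety of ratio $\rho$ that sends $0$ to the center of the $i$-th cell. The squares $S_i(\square)$ are disjoint and interior to $\square$. Let $\kk$ be the Cantor set such that $\kk=\bigcup_iS_i(\kk)$. It satisfies the assumption of Lemma \ref{disconnected}.

For $j=0,1,2$, let $I_j=[\frac j3,\frac j3+\frac16]$. Choose smooth $1$-periodic functions $\nu:\rr\to[0,2]$ and $\kappa:\rr\to[0,1]$ such that $\nu=j$ near $I_j$, $\kappa=0$ on each $I_j$, and $\kappa=1$ on the support of $\nu'$. Define
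\[
w(r)=\frac1{3N}\sum_{n\geq0}\rho^n\nu(12^{n+2}r),\qquad\omega(r)=\sum_{n\geq0}\rho^n\kappa(12^{n+2}r).
\]
These periodic functions are $\cc^k$ because $12^k\rho<1$. They satisfy $0\leq w\leq\frac1{20}$ and $\omega\geq0$. Let $\square'=[-\frac9{20},\frac9{20}]^2$.

\begin{lem}\label{cover}
\begin{enumerate}
\item On every compact interval $I$, we have $\osc_Iw\leq\max_I\omega$.
\item For all $t\in[\frac9{10},\frac{11}{10}]$ and $q\in\square'$, there is $r\in[0,\frac1{10}]$ such that $\omega(r)=0$ and $q-tw(r)\one\in\kk$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $w$ is not constant on $I$, let $n$ be the first index for which $\nu(12^{n+2}\,\cdot)$ is not constant on $I$. Then $\max_I\omega\geq\rho^n$, while $\osc_Iw\leq\frac{2\rho^n}{3N(1-\rho)}\leq\rho^n$.

(2) The three points $q-\frac{tj}{3N}\one$, $j=0,1,2$, belong to $\square$. A point of $\square$ lies in some $S_i(\square')$ unless one of its coordinates is at distance less than $\frac{19}{200N}$ from $-\frac12+\frac1N\zz$. The numbers $\frac t{3N}$ and $\frac{2t}{3N}$ are at distance at least $\frac1{4N}$ from $\frac1N\zz$, so each coordinate excludes at most one value of $j$. We can therefore write $q-\frac{tj_0}{3N}\one=S_{i_0}(q_1)$ with $q_1\in\square'$. Iterating, we obtain digits $j_n$ such that
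\[
q-\frac t{3N}\Big(\sum_{n\geq0}j_n\rho^n\Big)\one\in\kk .
\]
Each interval $12I_j$ has length $2$, and so contains an integer translate of every $I_{j'}$. Nested intervals give $r\in[0,12^{-2}]$ with $12^{n+2}r\in I_{j_n}+\zz$ for all $n$. This $r$ is as required.
\end{proof}

\subsection{A ridge through the planar Cantor set}
We need a function that has a steep mountain pass at every point of $\kk$, with all the passes on a single ridge.

\begin{lem}\label{ridge}
There are a homeomorphism $\Phi$ of $\rr^2$, equal to the identity outside $\square$, and a constant $\eta>0$ with the following properties. The curve $J=\Phi(\rr\times\{0\})$ contains $\kk$, and if $y_0=\Phi(x_0,0)\in\kk$, then
\[
\dist(\Phi(x_0,z),J)\geq\eta\,|\Phi(x_0,z)-y_0|\qquad\text{for all }z\in\rr .
\]
\end{lem}

This is a self-similar instance of MacManus' theorem that uniformly disconnected planar sets lie on quasicircles \cite{macmanus}. A direct proof is given in Appendix \ref{appridge}. For a large constant $L$, define the Lipschitz function
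\[
U(y)=L\dist(y,\kk)-\frac{2L}\eta\dist(y,J).
\]
Choose a smooth compactly supported $\beta:\rr\to[-2,2]$ equal to $1-2s^2$ on $[-1,1]$. We use on the two planes the coordinates
\[
y=\Phi(x,z),\qquad p=(s,r+\beta(s)).
\]
Thus $r=p_2-\beta(p_1)$ is a smooth function of $p$, equal to $-1$ at the origin. For $|s|\leq1$ we have $p=\gamma(s)+(0,r)$.

Let us record two estimates. Suppose that $y_0=\Phi(x_0,0)\in\kk$, $y=\Phi(x_0,z)$ and $|r|\leq\frac1{10}$. Then $U(y)\leq-L|y-y_0|$, and the first coordinates of $y$ and $y_0$ differ by at most $1$. Moreover $|p_2|\leq3$, and $|p|\leq3$ if $|s|\leq2$. Hence
\begin{equation}\label{down}
U(y)+p\cdot(y_0-y)\leq-(L-3)|y-y_0|+\varphi(s).
\end{equation}
Suppose next that $y\in J$, $|s|\leq1$ and $\bar q\in[-1,1]^2$. Then $U(y)=L\dist(y,\kk)$ and $|y_2|\leq\frac12$, so
\begin{equation}\label{up}
U(y)+p\cdot(\bar q-y)\geq-4-2|r| .
\end{equation}

\subsection{The two-dimensional case}
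Let $h$ be a smooth compactly supported function equal to $p_1+p_2$ on $[-3,3]^2$. For a large constant $M$, set
\[
H(p)=M\big(\varphi(p_1)-\varphi(10r)-\omega(r)\big)+w(r)h(p),\qquad u_0=U .
\]
The Hamiltonian is $\cc^k$ and Lipschitz, with bounded second derivative, and $H(0)\leq-10M$.

\begin{prop}\label{dimtwo}
If $L$ and $M$ are large enough, the function $f_\lambda$ of \eqref{integrable} satisfies $\sigma(f_\lambda)=0$ for all $\lambda\in[\frac9{10},\frac{11}{10}]\times\square'$.
\end{prop}

\begin{proof}
We apply Lemma \ref{sandwich}, minimizing in $(x,r)$ and maximizing in $(z,s)$.

\emph{Upper bound.} By Lemma \ref{cover}, there are $y_0=\Phi(x_0,0)\in\kk$ and $r_0\in[0,\frac1{10}]$ such that $\omega(r_0)=0$ and $q=y_0+tw(r_0)\one$. On $\{x=x_0,\ r=r_0\}$,
\[
f_\lambda=U(y)+p\cdot(y_0-y)+tw(r_0)\big(p_1+p_2-h(p)\big)-tM\varphi(s).
\]
The third term vanishes for $|s|\leq2$, and is therefore bounded by a constant times $\varphi(s)$. By \eqref{down}, $f_\lambda\leq-|y-y_0|-\varphi(s)$ for large $L$ and $M$. So $f_\lambda$ is nonpositive on this plane and tends to $-\infty$ along it.

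\emph{Lower bound.} Take $z=0$ and $|s|\leq1$. With $y=\Phi(x,0)$, define
\[
b(x,r)=L\dist(y,\kk)+tM\omega(r),\qquad c(x,r)=q-y-tw(r)\one .
\]
By Lemmas \ref{disconnected} and \ref{cover}, condition \eqref{W} holds for large $L$ and $M$. Given $\delta>0$, let $s=\theta(x,r)$ be the function provided by Lemma \ref{walls}. If $|r|\leq\frac15$, then $h(p)=p\cdot\one$, and
\[
f_\lambda\geq b+p\cdot c\geq b+\gamma(\theta)\cdot c-\tfrac15|c|\geq-\delta .
\]
If $|r|\geq\frac15$, then $\varphi(10r)=10|r|$, and \eqref{up} gives
\[
f_\lambda\geq-4-2|r|-\max|h|+9M|r|\geq0
\]
for large $M$. Lemma \ref{sandwich} yields $-\delta\leq\sigma(f_\lambda)\leq0$ for every $\delta>0$.
\end{proof}

\subsection{Smooth Hamiltonians in higher dimension}
In dimension three we write $y=(y',y_3)$, and similarly for $p$ and $q$. The coordinates $(s,r)$ now refer to $p'$. Set
\begin{align*}
H(p)&=M\big(\varphi(p_1)+\varphi(p_3)-\varphi(10r)\big)+\sin(20r)\,p_3\chi(p_3),\\
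u_0(y)&=U\big(y'-w(y_3)\one\big)+L\omega(y_3).
\end{align*}
This Hamiltonian is $\cc^\infty$ and Lipschitz, with bounded second derivative, and $H(0)=-10M$. The function $u_0$ is Lipschitz.

\begin{prop}\label{dimthree}
If $L$ and $M$ are large enough, then $\sigma(f_\lambda)=0$ for all $\lambda\in[\frac9{10},\frac{11}{10}]\times\square'\times[-\frac12,\frac12]$.
\end{prop}

\begin{proof}
Write $\tilde y=y'-w(y_3)\one=\Phi(x,z)$. We apply Lemma \ref{sandwich}, minimizing in $(x,r,y_3)$ and maximizing in $(z,s,p_3)$.

Lemma \ref{cover}, used with $t=1$, gives $y_3\in[0,\frac1{10}]$ and $y_0=\Phi(x_0,0)\in\kk$ such that $\omega(y_3)=0$ and $q'=y_0+w(y_3)\one$. Since $|q_3-y_3|\leq t$, there is $|r_0|\leq\frac1{10}$ with $t\sin(20r_0)=q_3-y_3$. With the minimizing variables fixed at these values,
\[
f_\lambda=U(\tilde y)+p'\cdot(y_0-\tilde y)+(q_3-y_3)\,p_3(1-\chi(p_3))-tM\big(\varphi(s)+\varphi(p_3)\big).
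\]
By \eqref{down}, this is at most $-|\tilde y-y_0|-\varphi(s)-\varphi(p_3)$ for large $L$ and $M$.

For the lower bound take $z=0$, $p_3=0$ and $|s|\leq1$. Then $f_\lambda=b+p'\cdot c+tM\varphi(10r)$, where
\[
b=L\dist(\tilde y,\kk)+L\omega(y_3),\qquad c=q'-\tilde y-w(y_3)\one .
\]
Condition \eqref{W} holds for large $L$. We choose $s=\theta(x,r,y_3)$ by Lemma \ref{walls}. As before, $f_\lambda\geq-\delta$ if $|r|\leq\frac15$. If $|r|\geq\frac15$, then $f_\lambda\geq0$ by \eqref{up}, applied with $\bar q=q'-w(y_3)\one$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-\eqref{mainneg}]
Replace $u_0$ by $\ep u_0(\cdot/\ep)$. The new family, evaluated at the parameter $\ep\lambda$ and at the point $(\ep y,p)$, is $\ep f_\lambda(y,p)$. For small $\ep$, formula \eqref{integrable} applies. Propositions \ref{dimtwo} and \ref{dimthree} then show that the minmax solution vanishes on a box with nonempty interior. For $d>3$, we let $H$ and $u_0$ be independent of the additional variables $(y'',p'')$. This adds the term $p''\cdot(q''-y'')$ to $f_\lambda$, which does not change the minmax.
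\end{proof}

\section{The quadratic case}\label{secquad}

We now prove Theorem \ref{quad}. Set $m=d-1$, so that the assumption on $\alpha$ reads
\begin{equation}\label{packing}
\alpha+\frac{2(1+\alpha)}m<1 .
\end{equation}
The channels are the segments $\{x\}\times[-1,1]$, for $x$ in a Cantor set of $\rr^m$. Since $u_0$ is to be $\cc^1$, the digits of $x$ must encode both the tilt $a\in\rr^2$ of the channel and the transverse slope $Z\in\rr^m$ of $u_0$. Condition \eqref{packing} says that there is room for all these digits.

\subsection{Coding the channels}
Let $D$ be a large integer, and set
\[
A=D^{1/(1+\alpha)},\qquad B=2A^\alpha,\qquad N=\lceil B\rceil,\qquad\text{so that }AB=2D .
\]
A \emph{code} is a pair of sequences $(k,e)=(k_j,e_j)_{j\geq1}$, with $k_j\in\{-N,\dots,N\}^m$ and $e_j\in\{0,\dots,D-1\}^2$. For the $D^2$ values of $e_j$, choose points $\xi'(e_j)\in[0,\frac12]^m$ at mutual distance at least $c_mD^{-2/m}$. Set
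\[
\xi_j=\frac{k_j+\xi'(e_j)}N,\qquad\text{so that }|\xi_j|_\infty\leq2 .
\]
By \eqref{packing}, $ND^{2/m}=o(A)$. We fix $D$ so large that distinct digits give points $\xi_j$ at distance at least $20/A$ in the sup norm, and that $A-1\geq\max(8N,20\sqrt m)$. From now on, constants may depend on $D$.

To a code we attach the partial sums $Z_j=\sum_{i\leq j}B^{-i}k_i$, with $Z_0=0$, their limit $Z$, and
\[
X=\sum_{j\geq1}A^{-j}\xi_j,\qquad a=\sum_{j\geq1}D^{-j}e_j,\qquad
g=\sum_{j\geq1}A^{-j}\Big(\xi_j\cdot Z_{j-1}+B^{-j}\frac{|k_j|^2}{2N}\Big).
\]
The points $X$ form a compact set $\kk\subset\bar B(0,\frac1{10})$. If two codes first differ at the index $n$, then $|X'-X|$ is comparable to $A^{-n}$, and
\[
|a'-a|\leq CD^{-n},\qquad|Z'-Z|\leq CB^{-n},\qquad|g'-g-Z\cdot(X'-X)|\leq C(AB)^{-n}.
\]
For the last estimate, write $g-Z\cdot X$ and $g'-Z\cdot X'$ as sums over $j$. The terms with $j<n$ cancel, and for $j\geq n$ both $Z_{j-1}$ and $Z'_{j-1}$ are within $CB^{-n}$ of $Z$.

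Thus $X$ determines the code, and $\kk$ satisfies the assumption of Lemma \ref{disconnected}. Since $D=A^{1+\alpha}$ and $B\geq A^\alpha$, the jets $(g,Z)$ and $(a,0)$ satisfy the hypotheses of Whitney's extension theorem in the class $\cc^{1,\alpha}$ \cite[Chapter VI, Theorem 4]{stein}. We extend $g$ and $a$ to compactly supported $\cc^{1,\alpha}$ functions on $\rr^m$, with
\[
\nabla g=Z\quad\text{and}\quad\nabla a=0\quad\text{on }\kk .
\]
Let $\Delta(x)=\dist(x,\kk)$. A suitable function of the regularized distance \cite[Chapter VI, Theorem 2]{stein} gives a Lipschitz function $b$ of class $\cc^{1,\alpha}$ that is comparable to $\min(\Delta^{1+\alpha},\Delta)$. The function $a$ is bounded and $|\nabla a|\leq C\Delta^\alpha$, so Lemma \ref{disconnected} gives
\begin{equation}\label{awalls}
\diam a(P)\leq C\max_Pb\qquad\text{for every compact connected set }P .
\end{equation}

\subsection{The best channel}
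For $z\in[-1,1]^m$, let
\[
\Theta(k,e,z)=g-z\cdot X,\qquad V(e,z)=\min_k\Theta(k,e,z).
\]
The minimum exists by compactness.

\begin{lem}\label{tracking}
\begin{enumerate}
\item There is $c_0>0$ such that $\Theta(k,e,z)\geq V(e,z)+c_0|Z-z|^{1+1/\alpha}$ for every code and every $z$.
\item If $e_j=e'_j$ for all $j<n$, then $|V(e,z)-V(e',z)|\leq m(2D)^{-n}$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $z_j=B^j(z-Z_{j-1})$, so that $z_1=Bz$ and $z_{j+1}=B(z_j-k_j)$. Then
\begin{equation}\label{Theta}
\Theta=\sum_{j\geq1}\frac{(AB)^{-j}}N\Big(\tfrac12|k_j|^2-\big(k_j+\xi'(e_j)\big)\cdot z_j\Big).
\end{equation}
Suppose that there is a first index $n$ with $|z_n-k_n|_\infty>1$. Then $|z_n|_\infty\leq B\leq N$. Hence one coordinate of $k_n$, at distance more than $1$ from the same coordinate of $z_n$, can be moved one unit towards it while remaining an admissible digit. This lowers the $n$-th term of \eqref{Theta} by at least $(AB)^{-n}/2N$, and leaves the earlier terms unchanged. It moves each $Z_{j-1}$ with $j>n$ by $B^{-n}$, so the later terms change in total by at most
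\[
2B^{-n}\sum_{j>n}A^{-j}=\frac{2(AB)^{-n}}{A-1}\leq\frac{(AB)^{-n}}{4N}.
\]
Therefore $\Theta\geq V+(AB)^{-n}/4N$. On the other hand $|Z-z|_\infty\leq3NB^{-n}$ and $A\leq B^{1/\alpha}$, which proves (1) in this case. If there is no such index, then $|z_j|_\infty\leq N$ for all $j$. Then $Z=z$, and (1) is trivial.

A minimizing sequence $k$ for $e$ must belong to the second case. Use the same $k$ for $e'$. The $z_j$ do not change, so the $j$-th term of \eqref{Theta} changes by at most $\frac m2(2D)^{-j}$, and only when $j\geq n$. Summing, and exchanging $e$ and $e'$, we obtain (2).
\end{proof}

Let $\mathcal G$ be the compact set of points $a^*\in[0,1]^2$ whose two coordinates are at distance at least $\frac18(2D)^{-n}$ from $D^{-n}\zz$, for every $n\geq1$. Its complement in the square has measure at most $2\sum_{n\geq1}2^{-n}/4=\frac12$. Each $a^*\in\mathcal G$ has positive coordinates and a unique base $D$ expansion $e^*$. If $e$ first differs from $e^*$ at the index $n$, then $|a(e)-a^*|\geq\frac18(2D)^{-n}$. By Lemma \ref{tracking},
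\begin{equation}\label{good}
|V(e,z)-V(e^*,z)|\leq8m\,|a(e)-a^*|\qquad\text{for all }e\text{ and }z .
\end{equation}

\subsection{Proof of Theorem \ref{quad}}
Let $\ep=\frac1{256m}$ and $\psi(x,s)=\frac14(1-2s^2)+\frac12|x|^2$. For a large constant $M$, define
\[
u_0(x,s)=\ep g(x)+Mb(x)-\chi(s)\big(a_1(x)s+a_2(x)\psi(x,s)\big)-\varphi(s).
\]
This function is Lipschitz and $\cc^{1,\alpha}$. On $(0,\infty)\times\rr^d$ we use the coordinates
\[
\zeta=\frac{q_d}t,\qquad\mu=\frac1t,\qquad z=\frac{q'}t .
\]
Let $E_0$ be the set where $a^*=(\zeta,\mu)\in\mathcal G$ and $z\in[-\ep,\ep]^m$. It is compact and has positive measure. The function $f$ of Lemma \ref{axiomatic} is $f=\ell(\lambda)+F$, where
\[
\ell(\lambda)=\frac{|q'|^2-q_d^2}{2t}-\frac1{4t},\qquad F=u_0+\zeta s+\mu\psi-z\cdot x .
\]
Write $\hat z=z/\ep$. We claim that for every variational operator,
\begin{equation}\label{value}
u(\lambda)-\ell(\lambda)=\ep V(e^*,\hat z)\qquad\text{on }E_0 .
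\end{equation}

\emph{First step: the upper bound.} Let $x_0\in\kk$ have the code $(k,e^*)$, where $k$ is minimizing for $\hat z$. Then $b(x_0)=0$ and $a(x_0)=(\zeta,\mu)$, so
\[
F(x_0,s)=\ep V(e^*,\hat z)+(1-\chi(s))(\zeta s+\mu\psi)-\varphi(s).
\]
For $|s|\geq2$ we have $\psi(x_0,s)<0$ and $\zeta s\leq\varphi(s)$. Hence $F(x_0,s)\leq\ep V(e^*,\hat z)$ for all $s$.

\emph{Second step: the lower bound.} Let $c(x)=\big(\zeta-a_1(x),\frac14(\mu-a_2(x))\big)$. For $|s|\leq1$,
\[
F=\ep\big(g(x)-\hat z\cdot x\big)+Mb(x)+c(x)\cdot\gamma(s)+2|x|^2c_2(x).
\]
By \eqref{awalls}, the functions $c$ and $\frac M2b$ satisfy \eqref{W} when $M$ is large. Given $\delta>0$, we take $s=\theta(x)$ from Lemma \ref{walls}.

Suppose that $|x|\geq\frac15$. Then $b(x)$ is at least a positive constant times $|x|$. Also $|x|^2c_2(x)$ is bounded below, since $\mu>0$ and $a$ has compact support. Thus $F\geq Mb(x)-C(1+|x|)\geq\ep V(e^*,\hat z)$ for large $M$.

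Suppose that $|x|\leq\frac15$. Since $\frac14-\frac2{25}\geq\frac18$ and $|c|\geq\frac14|a-a^*|$, we have
\[
F\geq\ep\big(g(x)-\hat z\cdot x\big)+\tfrac M2b(x)+\tfrac1{32}|a(x)-a^*|-\delta .
\]
Let $(k,e)$ be the code of a point of $\kk$ nearest to $x$, and let $\Delta=\Delta(x)$. Taylor's formula, Lemma \ref{tracking} and Young's inequality give
\begin{align*}
g(x)-\hat z\cdot x&\geq\Theta(k,e,\hat z)-|Z-\hat z|\,\Delta-C\Delta^{1+\alpha}\geq V(e,\hat z)-C'\Delta^{1+\alpha},\\
|a(x)-a^*|&\geq|a(e)-a^*|-C\Delta^{1+\alpha}.
\end{align*}
For large $M$, the term $\frac M2b$ absorbs the errors. Since $8m\ep=\frac1{32}$, estimate \eqref{good} gives
\[
F\geq\ep V(e,\hat z)+\tfrac1{32}|a(e)-a^*|-\delta\geq\ep V(e^*,\hat z)-\delta .
\]
The choice of $M$ is uniform in $\lambda\in E_0$ and independent of $\delta$. Lemma \ref{axiomatic} now proves \eqref{value}.

\emph{Third step: the equation.} View $W=u-\ell$ as a locally Lipschitz function of $(\zeta,\mu,z)$. At its points of differentiability, the chain rule gives
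\[
\dd_tu+H(\dd_qu)=\mu^2\Big(\tfrac14-\dd_\mu W+\tfrac12|\dd_zW|^2-\tfrac12(\dd_\zeta W)^2\Big).
\]
By \eqref{good} and \eqref{value}, $W$ is $\frac1{32}$-Lipschitz on $\mathcal G\times\{z\}$ for each $z\in[-\ep,\ep]^m$. So $|\dd_\zeta W|$ and $|\dd_\mu W|$ are at most $\frac1{32}$ at each point of differentiability in $E_0$ for which $(\zeta,\mu)$ is a density point of $\mathcal G$. This covers almost all of $E_0$, and at these points the right hand side is at least $\mu^2/5$. \qed

\section{Localizing the differential of the minmax}\label{local}

This section proves Theorem \ref{component}. The main point is that, near a given parameter, the minmax is made of finitely many branches, each of which depends on a single piece of the critical set. The proof combines the deformation argument for Lipschitz functions \cite{chang} with a finiteness property of sublevel sets that is standard in persistence theory \cite{persistence}.

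Fix $\lambda_0$, and let $S_\lambda$ be as in \S\ref{secminmax}. Write $f=S_{\lambda_0}$ and $c=\sigma(f)$, and let $K$ be the compact set of Clarke critical points of $f$ at the level $c$.

\subsection{Finitely many branches}

\begin{prop}\label{branches}
Let $O_1,\dots,O_n$ be disjoint bounded open sets that cover $K$. On a neighbourhood of $\lambda_0$ there are finitely many continuous functions $u_{i,k}$ such that, for each $\lambda$, the value $u(\lambda)$ is one of the values $u_{i,k}(\lambda)$, and
\begin{equation}\label{slope}
u_{i,k}(\lambda')-u_{i,k}(\lambda)\geq\inf_{O_i}\,(S_{\lambda'}-S_\lambda).
\end{equation}
\end{prop}

\begin{proof}
Let $O=\bigcup_iO_i$. We replace $S_\lambda$ by $f+\chi_0(S_\lambda-f)$, where $\chi_0$ is a smooth cutoff equal to $1$ on a large ball containing $O$. By (G1) and (L), this does not change the minmax for $\lambda$ near $\lambda_0$. Now $S_\lambda-f$ is supported in a fixed compact set, and tends to $0$ in the $\cc^1$ norm as $\lambda\to\lambda_0$.

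\emph{First step: a common descending flow.} Choose an open set $O'\supset K$ at positive distance $\rho$ from the complement of $O$. The Clarke differential $\dd f$ has a closed graph, and its elements tend to infinity with $|x|$. Hence there are $\delta_0,\kappa>0$ such that all elements of $\dd f$ have norm at least $3\kappa$ on the closed set
\[
Y=\{|f-c|\leq\delta_0\}\setminus O' .
\]
By convexity and upper semicontinuity of $\dd f$, each point of $Y$ has a neighbourhood on which all elements of $\dd f$ take values at most $-2\kappa$ on one fixed unit vector. We glue these vectors with nonnegative smooth functions whose sum is at most $1$, and equal to $1$ on $Y$. The resulting flow has speed at most $1$. It does not increase $f$, and it decreases $f$ at rate at least $2\kappa$ in $Y$. It does not increase $S_\lambda$ either, provided that $\|S_\lambda-f\|_{\cc^1}\leq\kappa$.

Let $\delta=\frac15\min(\delta_0,\kappa\rho)$, $A'=f^{c-3\delta}$ and $A=f^{c-2\delta}$. A trajectory that is outside $O$ at time $\rho/2$ has avoided $O'$ since time $0$. Therefore
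\begin{equation}\label{push}
\text{the time }\rho/2\text{ map sends }f^{c+2\delta}\text{ into }O\cup A' .
\end{equation}
We restrict $\lambda$ so that, in addition, $\|S_\lambda-f\|_\infty<\delta/2$. Then $|u(\lambda)-c|<\delta/2$, and $A\subset S_\lambda^a\subset f^{c+2\delta}$ whenever $|a-c|<\delta$.

\emph{Second step: splitting the homology.} For $a\in\rr$, let $V_i(\lambda,a)$ be the image of
\[
H_*(O_i\cap S_\lambda^a,\ O_i\cap S_\lambda^a\cap A')\longrightarrow H_*(\rr^m,A).
\]
This space increases with $a$. For large $a$ it equals the image $V_i$ of $H_*(O_i,O_i\cap A')$. The space $V_i$ has finite dimension. Indeed, take a fine grid, and let $P$ and $P'$ be the unions of the closed cubes that meet $O_i$ and $O_i\cap A'$ respectively. Then $P'\subset A$, so the map factors through the homology of the finite polyhedral pair $(P,P')$.

For large $T$ we have $S_\lambda^{-T}=f^{-T}$. Let $\mathfrak g$ be the image in $H_*(\rr^m,A)$ of a generator of $H_*(\rr^m,f^{-T})$. We claim that, for $|a-c|<\delta$,
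\begin{equation}\label{jump}
a>u(\lambda)\ \Longrightarrow\ \mathfrak g\in\sum_iV_i(\lambda,a)\ \Longrightarrow\ a\geq u(\lambda).
\end{equation}
If $a>u(\lambda)$, the generator is represented by a relative cycle in $S_\lambda^a$. By \eqref{push}, the flow moves this cycle into $(O\cap S_\lambda^a)\cup A'$. Excision gives
\[
H_*\big((O\cap S_\lambda^a)\cup A',A'\big)=\bigoplus_iH_*(O_i\cap S_\lambda^a,\ O_i\cap A'),
\]
whence the first implication. If $\mathfrak g$ belongs to the sum, then the generator vanishes in $H_*(\rr^m,S_\lambda^a)$. By exactness it comes from $H_*(S_\lambda^a,f^{-T})$, whence the second implication.

\emph{Third step: the branches.} For $1\leq k\leq\dim V_i$, set
\[
u_{i,k}(\lambda)=\inf\{a:\dim V_i(\lambda,a)\geq k\}.
\]
This is finite because $O_i$ is bounded. If $S_{\lambda'}\geq S_\lambda+h$ on $O_i$, then $V_i(\lambda',a+h)\subset V_i(\lambda,a)$. This proves \eqref{slope}, and continuity follows by exchanging $\lambda$ and $\lambda'$. If $u(\lambda)$ differed from all the $u_{i,k}(\lambda)$, then all the spaces $V_i(\lambda,a)$ would be independent of $a$ near $u(\lambda)$. This would contradict \eqref{jump}.
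\end{proof}

\subsection{Proof of Theorem \ref{component}}
Suppose that $u$ is differentiable at $\lambda_0$, and that the conclusion fails for $\ell=du(\lambda_0)$. By (G2), for each component of $K$ there is a unit vector $h$ such that $(\dd_\lambda G(\lambda_0,\cdot)-\ell)\cdot h>0$ on that component. A component of a compact set has a basis of neighbourhoods that are both open and closed in that set. So $K$ is a finite disjoint union of compact sets, on each of which a single vector $h_i$ is suitable. We obtain disjoint bounded open sets $O_i$ covering $K$, and $\kappa>0$, such that
\[
\big(\dd_\lambda G(\lambda,x)-\ell\big)\cdot h_i\geq\kappa\qquad\text{for }x\in O_i\text{ and }\lambda\text{ near }\lambda_0 .
\]
Apply Proposition \ref{branches}. By \eqref{slope}, the function $u_{i,k}(\lambda)-\ell\cdot\lambda$ increases at rate at least $\kappa$ along the lines parallel to $h_i$. On the ball $B(\lambda_0,\varrho)$, the oscillation of $u(\lambda)-\ell\cdot\lambda$ is $o(\varrho)$. Hence the part of this ball where $u=u_{i,k}$ meets each such line in a set of diameter $o(\varrho)$, uniformly, and has measure $o(\varrho^{d+1})$. Finitely many such sets cannot cover the ball when $\varrho$ is small. This contradiction proves the theorem. \qed

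\section{Solving the equation almost everywhere}\label{ae}

We denote by $E$ the set of points $\lambda$ where $u$ is differentiable and $du(\lambda)\notin\Sigma_\lambda$. By Rademacher's theorem, our task is to show that $E$ is negligible.

\subsection{The one-dimensional case}

\begin{proof}[Proof of Theorem \ref{main}-\eqref{mainpos}]
We use two classical facts. The critical values of a $\cc^1$ map between open subsets of $\rr^2$ form a null set. The differentials of two locally Lipschitz functions agree almost everywhere on the set where the functions agree.

\emph{First step.} Fix $y\in\mathbb Q$, and discard the critical values of $(t,p)\mapsto\pi(t,y,p)$. The regular points of this map are covered by the images of countably many local inverses. Along each of them, $u_0(y)+\aaa$ is a $\cc^1$ function of $\lambda$. By \eqref{firstvar}, its differential is $v\in\Sigma_\lambda$. This function can therefore agree with $u$ only on a null subset of $E$. It follows that, for almost every $\lambda\in E$, no point of $K_\lambda$ has a rational first coordinate. Each component of $K_\lambda$ is then of the form $\{y\}\times[p_1,p_2]$, with $p_1\leq p_2$.

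\emph{Second step.} Fix $p\in\mathbb Q$, and discard the critical values of $(t,y)\mapsto\pi(t,y,p)$. We obtain countably many local inverses $\lambda\mapsto(t,Y(\lambda))$. The $\cc^1$ functions $W(\lambda)=\aaa(t,Y(\lambda),p)$ satisfy, by \eqref{firstvar},
\begin{equation}\label{affine}
v(t,Y,p)=dW+p\,dY .
\end{equation}
Consider all the pairs $(Y,W)$ obtained in this way, for all rational $p$. We discard the null set of points where two of these pairs have the same value and different differentials.

Let $\lambda\in E$ be a remaining point, and let $\Gamma=\{y\}\times[p_1,p_2]$ be the component given by Theorem \ref{component}. Each rational $p\in[p_1,p_2]$ gives a pair whose value at $\lambda$ is $(y,u(\lambda)-u_0(y))$. Hence $dY(\lambda)$ and $dW(\lambda)$ do not depend on $p$. By \eqref{affine} and continuity, $v$ is an affine function of $p$ on $\Gamma$. So $v(\Gamma)$ is convex, which is also clear when $p_1=p_2$. Therefore $du(\lambda)\in v(\Gamma)\subset\Sigma_\lambda$, contrary to $\lambda\in E$. No point of $E$ remains, so $E$ is negligible.
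\end{proof}

\subsection{H\"older differentials}

\begin{lem}\label{count}
Let $u$ be any locally Lipschitz function, and let $u_0$ be locally $\cc^{1,\alpha}$. Let $\Pi\subset\rr^d$ be an affine subspace of dimension $n<\alpha(d+1)$. For almost every $\lambda\in E$, the set $K_\lambda$ contains no point $(y,p)$ with $y\in\Pi$.
\end{lem}

\begin{proof}
For $\lambda\in E$, the covector $du(\lambda)$ is at positive distance from the closed set $\Sigma_\lambda$. Hence $E$ is a countable union of sets $E'$, each of which comes with a covector $\ell$ and a number $\kappa>0$ such that
\begin{equation}\label{piece}
\dist(\ell,\Sigma_\lambda)\geq2\kappa,\qquad|u(\lambda')-u(\lambda)-\ell\cdot(\lambda'-\lambda)|\leq\kappa|\lambda'-\lambda|\qquad\text{for }\lambda,\lambda'\in E' .
\end{equation}
It is enough to consider one set $E'$, and the characteristics for which $(t,y)$ lies in a compact box of $(0,\infty)\times\Pi$. We evaluate $\lambda=\pi$, $v$ and $U=u_0(y)+\aaa$ at $(t,y,du_0(y))$.

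Let $r$ be small and $\rho=r^\alpha$. Cover the box by $O(\rho^{-1}r^{-n})$ cells of size $\rho$ in $t$ and $r$ in $y$. For two points of a cell, the triples $(t,y,p)$ are at distance $O(\rho)$, and $u_0(y')-u_0(y)=p\cdot(y'-y)+O(\rho^2)$. Integrating \eqref{firstvar} along the segment between the triples gives
\begin{equation}\label{slab}
|\lambda'-\lambda|\leq C\rho,\qquad|U'-U-v\cdot(\lambda'-\lambda)|\leq C\rho^2 .
\end{equation}

Consider the points of a cell for which $\lambda\in E'$ and $U=u(\lambda)$. If there are any, fix one of them, with covector $v\in\Sigma_\lambda$, and let $\Lambda$ be the closure of the set of their parameters $\lambda$. By \eqref{slab}, $\Lambda$ lies in a ball of radius $C\rho$, and $u(\lambda')-v\cdot\lambda'$ oscillates by at most $2C\rho^2$ on $\Lambda$. By \eqref{piece}, the values of this function at two points of $\Lambda$ on a line parallel to $\ell-v$ differ by at least $\kappa$ times their distance. So $\Lambda$ meets each such line in a set of diameter $O(\rho^2)$, and has measure $O(\rho^{d+2})$. The sum over all cells is $O(r^{\alpha(d+1)-n})$, which tends to $0$ with $r$.
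\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
If $\alpha>\frac d{d+1}$, we apply Lemma \ref{count} with $\Pi=\rr^d$. For any variational operator the set $K_\lambda$ is never empty, so $E$ is negligible.

Now let $\alpha>\frac{d-1}{d+1}$, and let $u$ be the minmax solution. We apply Lemma \ref{count} to all the hyperplanes $\{y_i=a\}$ with $a$ rational. For almost every $\lambda\in E$, the coordinate $y$ is then constant on each component of $K_\lambda$, and so is $p=du_0(y)$. The components are points, and Theorem \ref{component} gives $du(\lambda)\in\Sigma_\lambda$. Hence $E$ is negligible.
\end{proof}

\appendix
\section{Construction of the ridge}\label{appridge}

\begin{proof}[Proof of Lemma \ref{ridge}]
Choose $N^2$ homotheties $T_i$ of a common small ratio $\tau>0$, such that the squares $T_i(\square)$ are disjoint, interior to $\square$, and centered on the horizontal axis. They define a Cantor set $\kk'\times\{0\}$.

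There is a homeomorphism $\phi$ of the plane, equal to the identity outside $\square$, such that $\phi\circ T_i=S_i$ on $\square$ for all $i$. To obtain it, shrink the squares $T_i(\square)$, translate them one after the other to the centers of the $S_i(\square)$ without collision, expand them, and extend this motion to an isotopy supported in the interior of $\square$.

Set $\Phi_0=\mathrm{id}$. Define $\Phi_{n+1}$ to be $S_i\circ\Phi_n\circ T_i^{-1}$ on each $T_i(\square)$, and $\phi$ elsewhere. These maps are homeomorphisms equal to the identity outside $\square$. They converge uniformly, and so do their inverses, because the $S_i$ and the $T_i$ are contractions. The limit is a homeomorphism $\Phi$ such that
\[
\Phi\circ T_i=S_i\circ\Phi\quad\text{on }\square .
\]
It maps $\kk'\times\{0\}$ onto $\kk$, so $J$ contains $\kk$.

Let $x_0\in\kk'$. For $|z|\geq1$ the required inequality is clear, since $\Phi(x_0,z)=(x_0,z)$ and $J\subset\{|y_2|\leq\frac12\}$. For $\tau/2\leq|z|\leq1$ it follows by compactness.

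For the remaining $z\neq0$, choose $n\geq0$ with $\tau^{n+2}/2\leq|z|\leq\tau^{n+1}/2$. Let $T$ be the composition of $n$ of the $T_i$ such that $(x_0,0)\in T(\square)$, and let $S$ be the corresponding composition of the $S_i$. Then $(x_0,z)\in T(F)$, where
\[
F=\kk'\times\{\tau^2/2\leq|z|\leq\tau/2\}.
\]
The compact set $\Phi(F)$ is interior to $\square$ and disjoint from $J$. It is therefore at some distance $\eta_0>0$ from $J\cup\dd\square$. Since $J\cap S(\square)=S(J\cap\square)$, the point $\Phi(x_0,z)\in S(\Phi(F))$ is at distance at least $\eta_0\rho^n$ from $J$. This point and $y_0$ both lie in the square $S(\square)$, whose diameter is $\sqrt2\rho^n$. The inequality follows.
\end{proof}

\end{document}
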